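\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\proof}{\emph{Proof.~}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Rigidity of the topology of compact generalized polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the incidence relation of a smooth generalized polygon determines its compact topology, with the complex projective plane, symplectic quadrangle and split Cayley hexagon as the only exceptions up to duality. Without any smoothness we obtain the same rigidity for finite-dimensional connected polygons whose parameters are not $(2,2)$, $(4,4)$ or $(8,8)$, and for compact polygons with a finite quotient. No group action and no ambient metric space is assumed.
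\end{abstract}

\section{Introduction}

Compact generalized polygons are the compact spherical buildings of rank two. They include the boundaries of irreducible symmetric spaces and of thick proper Euclidean buildings of rank two, the compact projective planes, and geometries coming from isoparametric hypersurfaces. Most of them have few automorphisms and are not known to bound any space.

We study the question whether the topology of such a polygon is a consequence of its incidence relation. Isomorphisms below are isomorphisms of abstract graphs. A connected compact polygon of finite dimension has \emph{parameters} $(m,m')$, the dimensions of its point rows and line pencils. Our first result needs no regularity assumption.

\begin{Theorem}\label{thm:1}
Let $f:\Delta_1\to\Delta_2$ be an isomorphism of compact generalized polygons, where $\Delta_1$ is connected and finite-dimensional. If the parameters of $\Delta_1$ are not $(2,2)$, $(4,4)$ or $(8,8)$, then $f$ is a homeomorphism.
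\end{Theorem}

This covers every such quadrangle with unequal parameters, among them the non-Moufang quadrangles obtained from Clifford algebras in~\cite{Tho}. For smooth polygons we give a complete answer.

\begin{Theorem}\label{thm:2}
Let $f:\Delta_1\to\Delta_2$ be an isomorphism of compact generalized polygons, where $\Delta_1$ is smooth. Then $f$ is a homeomorphism, unless $\Delta_1$ is, up to duality, the projective plane, the symplectic quadrangle or the split Cayley hexagon over $\C$.
\end{Theorem}

The three exceptions are genuine, since discontinuous automorphisms of $\C$ act on them. Continuous isomorphisms of smooth polygons are smooth by work of R. B\"odi and L. Kramer~\cite{BK}. So outside these three cases the incidence relation even determines the smooth structure.

The last result applies in particular to totally disconnected polygons.

\begin{Theorem}\label{thm:3}
An isomorphism $f:\Delta_1\to\Delta_2$ of compact generalized $n$-gons is a homeomorphism in each of the following cases.
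\begin{itemize}
\item[(a)] $\Delta_1$ admits an epimorphism onto a finite generalized $n$-gon.
\item[(b)] $n=3$, and some projectivity of a line of $\Delta_1$ onto itself has no fixed point.
\end{itemize}
\end{Theorem}

K. Struyve~\cite{Str} proved that a locally finite irreducible Euclidean building of dimension at least two is determined by its abstract building at infinity. This removed a continuity hypothesis from a theorem of B. Leeb~\cite{Lee}. The boundary of a thick locally finite simplicial building of this kind in dimension two maps onto the link of a special vertex. Thus Main Result~\ref{thm:3}(a), combined with Leeb's theorem, recovers Struyve's theorem for these buildings. It does so without assuming that either polygon bounds a building. Part (b) is a geometric counterpart of the theorem of F. K. Schmidt~\cite{Sch} that a field which is complete for two inequivalent absolute values is algebraically closed.

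For Moufang polygons, results of this type follow from the theory of abstract homomorphisms of simple groups and from field theory, see~\cite{BT} and~\cite{GKVW}. For planes of dimension two and for translation planes we refer to~\cite{CPP}. These earlier arguments rely on an algebraic structure, an ordering or a tree, none of which is available in our setting.

We do not settle the question for all compact polygons. Beyond the cases above it remains open for non-smooth connected polygons with the three excluded pairs of parameters (which include general planes of dimension $4$, $8$ and $16$), and for totally disconnected polygons without a finite quotient. Polygons of infinite dimension are not treated by Main Result~\ref{thm:1}.

\section{Note about the proof}

A discontinuous isomorphism puts two compact topologies on one polygon. We first show that they are independent, as inequivalent valuations are. The main new ingredients are two consequences of this, both resembling Liouville's theorem.

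Proposition~\ref{prop:liouville} says that a non-constant map which is continuous for both topologies has dense image. Its proof is in the spirit of the Mittag-Leffler method in automatic continuity, see~\cite{DE}. Proposition~\ref{prop:continua} says that a set which is $\sigma$-compact for one topology and not dense for the other contains no continuum of the latter. It adapts the sweeping of membranes used for homogeneous spaces, see~\cite{BB}.

In the smooth case we use these tools to turn every panel into a Riemann sphere, and then count preimages to prove that the geometric operations are holomorphic. Related counting arguments occur in model theory, see~\cite{EHP}.

\section{Generalized polygons}

This section collects standard material. For details we refer to~\cite{GKK} and~\cite{Kra94}.

\subsection{Definitions}\label{section:def}

A \emph{generalized $n$-gon} $\Delta$ ($n\geq3$) is a bipartite graph of diameter $n$ and girth $2n$ in which every vertex has at least three neighbours. Its vertex set $V$ splits into two \emph{types}, and $\dd$ denotes the graph distance. The \emph{panel} $\Delta_u$ is the set of neighbours of $u$. Vertices at distance $n$ are \emph{opposite}, and two vertices of the same type have a common opposite. An \emph{apartment} is a cycle $(v_i)$ of length $2n$, with indices modulo $2n$. We often use that a non-backtracking path of length at most $n$ is a geodesic.

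If $\dd(u,v)=n-1$, then $\pr_u(v)\in\Delta_u$ is the neighbour of $u$ on the geodesic to $v$. A \emph{term} is a partial map built from variables and constant vertices by means of $\pr$. A \emph{word} is a term in one variable which is a composition of steps $z\mapsto\pr_c(z)$ and $z\mapsto\pr_z(c)$ with constant vertices $c$.

For opposite vertices $u$ and $v$, the map $\pr_v$ is a bijection $\Delta_u\to\Delta_v$. A \emph{chain} $w_0,\dots,w_k$ of consecutively opposite vertices thus defines a \emph{projectivity} $[w_0,\dots,w_k]:\Delta_{w_0}\to\Delta_{w_k}$. Panels of vertices of the same type are related by a projectivity. For $L=\Delta_u$ we let $\Pi(L)$ be the group of projectivities given by chains of even length from $u$ to $u$.

Fix an apartment $(v_i)$. For a vertex $u$ opposite $v_0$, let $u_1=v_1,u_2,\dots,u_n=u$ be the geodesic from $v_1$ to $u$. The \emph{coordinates} of $u$ are
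\[
x_j=\pr_{v_{n+j-1}}(u_j)\in\Delta_{v_{n+j-1}}\setminus\{v_{n+j}\}\qquad(2\le j\le n).
\]
They identify the vertices opposite $v_0$ with a product of $n-1$ punctured panels (\cite[Section 1.7]{Kra94}). One has $u_{j-1}=\pr_{u_j}(v_{n+j+1})$ and $u_j=\pr_{u_{j-1}}(x_j)$. So each coordinate is a word in $u$, and $u$ is a word in each coordinate when the others are fixed.

\subsection{Addition and multiplication}

The next two lemmas describe the operations of~\cite[Section 1.8]{Kra94}. We include proofs because we need their behaviour at the degenerate values.

\begin{lemma}\label{lemma:add}
Let $0$ and $\infty$ be distinct elements of a panel $L$. There is a term $\alpha(x,a)=\alpha_a(x)$, defined on $L\times(L\setminus\{\infty\})$, such that
\[
\alpha_a\in\Pi(L),\qquad \alpha_0=\id,\qquad \alpha_a(0)=a,\qquad \alpha_a(\infty)=\infty .
\]
In particular $\Pi(L)$ is two-transitive.
\end{lemma}
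\proof
Choose an apartment with $L=\Delta_{v_0}$ and $v_1=\infty$, and a vertex $e\in\Delta_{v_1}\setminus\{v_0,v_2\}$. For $a\neq\infty$ the vertex $t_a=\pr_{v_n}(a)$ is opposite $v_1$. Hence $w_a=\pr_{t_a}(e)$ is opposite both $v_0$ and $v_2$. The projectivity $g_a=[v_2,w_a,v_0]$ fixes $v_1$, and maps $v_3$ via $t_a$ to $a$. Put $\alpha_a=g_ag_0^{-1}$. \qed

\begin{lemma}\label{lemma:mult}
Let $L$ and $L'$ be the panels of two adjacent vertices, with distinct elements $0,\infty\in L$ and $0',\infty'\in L'$. There is a term $\mu(x,y)=\mu_y(x)$ with values in $L$, defined on $L\times L'$ except at $(\infty,0')$ and $(0,\infty')$, with the following properties.
\begin{itemize}
\item[(i)] For $y\neq0',\infty'$ the map $\mu_y$ lies in $\Pi(L)$ and fixes $0$ and $\infty$. For one such value $y=1'$ it is the identity.
\item[(ii)] $\mu(x,0')=0$ for $x\ne\infty$, and $\mu(x,\infty')=\infty$ for $x\neq0$.
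\item[(iii)] $\mu_y^{-1}(x)$ is given by a term which is also defined for $y=0'$ and $x\neq0$, where it takes the value $\infty$.
\end{itemize}
\end{lemma}
\proof
Choose an apartment with $L=\Delta_{v_0}$, $v_1=0$ and $v_{2n-1}=\infty$, and a vertex $e\in\Delta_{v_1}\setminus\{v_0,v_2\}$. After applying a projectivity we may assume that $L'=\Delta_{v_{n+1}}$, $0'=v_{n+2}$ and $\infty'=\pr_{v_{n+1}}(e)$. Put $1'=v_n$ and
\[
\mu(x,y)=[e,v_n,v_0]\bigl(\pr_e(\pr_y(x))\bigr).
\]
For $y\neq0',\infty'$ this is the projectivity $[v_0,y,e,v_n,v_0]$, which is trivial for $y=1'$. Write $e^-=\pr_e(v_{n+1})$. Then $[e,v_n,v_0]$ maps $v_1$ to $0$ and $e^-$ to $\infty$. There are four cases to check.
\begin{itemize}
\item If $x=\infty$ and $y\neq0'$, then $\pr_y(x)=v_{n+1}$, so $\mu(x,y)=\infty$.
\item If $x=0$ and $y\ne\infty'$, then the geodesic from $y$ to $v_1$ extends to a geodesic ending in $e$, so $\mu(x,y)=0$.
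\item If $y=0'$ and $x\neq\infty$, then $\pr_y(x)=v_{n+3}=\pr_y(0)$, so $\mu(x,y)=0$.
\item If $y=\infty'$ and $x\neq0$, then $\dd(y,e)=n-2$ and $\pr_y(0)$ is the neighbour of $y$ towards $e$. The geodesic from $\pr_y(x)$ to $e$ therefore passes through $y$ and $e^-$, so $\mu(x,y)=\infty$.
\end{itemize}
Finally, $\mu_y^{-1}(x)=\pr_{v_0}(z)$ with $z=\pr_y([v_0,v_n,e](x))$. For $y=0'$ and $x\ne0$ we have $z\neq v_{n+3}$, so the geodesic from $z$ to $v_0$ passes through $y$ and $\infty$. \qed

\medskip
Fix an element $1\in L\setminus\{0,\infty\}$ and put $\chi(y)=\mu(1,y)$. This is a word $\chi:L'\to L$, defined everywhere, with
\[
\chi^{-1}(0)=\{0'\}\qquad\text{and}\qquad\chi^{-1}(\infty)=\{\infty'\}.
\]
Exchanging the roles of $L$ and $L'$ gives a similar word $\chi':L\to L'$. Together with projectivities these provide a non-constant, everywhere defined word from any panel to any other.

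\subsection{Compact and smooth polygons}\label{section:compact}

A polygon is \emph{compact} if $V$ carries a compact Hausdorff topology for which the two types and the adjacency relation are closed. Such a topology is metrizable (\cite[Chapter 2]{Kra94}). The pairs at distance $n$ form an open set, as do the pairs at distance $n-1$, and $\pr$ is continuous. Hence terms are continuous on open domains, coordinates are homeomorphisms, and a projectivity depends continuously on its chain.

The polygon is \emph{connected} if both types are connected spaces. We use the following result of N. Knarr~\cite{Kna}, in the form proved in~\cite[Chapter 3]{Kra94}.

\begin{thm}\label{thm:knarr}
The panels of a connected finite-dimensional compact polygon are connected, and a panel of dimension one is a circle. If the parameters are $(m,m)$, then $m\in\{1,2,4,8\}$.
\end{thm}

A connected compact polygon is \emph{smooth} (respectively \emph{holomorphic}) if both types are smooth (respectively complex) manifolds and $\pr$ is smooth (respectively holomorphic). In a smooth polygon the panels are submanifolds, coordinates are diffeomorphisms, and the adjacent pairs form a smooth bundle over $V$ whose fibres are the panels (\cite{BK}). We also need L. Kramer's classification~\cite{Kra96}.

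\begin{thm}\label{thm:hol}
Up to duality, a holomorphic polygon is the projective plane, the symplectic quadrangle or the split Cayley hexagon over $\C$.
\end{thm}

\section{Two topologies on one polygon}

Suppose that $f:\Delta_1\to\Delta_2$ is an isomorphism of compact polygons which is not a homeomorphism. We identify both graphs with one polygon $\Delta$, which then carries two distinct compact topologies $\tau_1$ and $\tau_2$. \emph{We keep this assumption for the rest of the paper. Topological notions refer to $\tau_1$ unless $\tau_2$ is mentioned.}

\subsection{Approximation}

\begin{prop}\label{prop:approx}
In each panel, and in the set of vertices of each type, every non-empty $\tau_1$-open set meets every non-empty $\tau_2$-open set.
\end{prop}
\proof
The sets of vertices opposite a given vertex are open in both topologies and cover $V$. Using coordinates, we see that the topologies must differ on some panel $L$.

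Let $E_L$ be the closure of the diagonal in $(L,\tau_1)\times(L,\tau_2)$. By compactness it contains a pair of distinct points. It is invariant under the two-transitive group $\Pi(L)$, so $E_L=L\times L$. For any other panel $M$, a non-constant everywhere defined word $L\to M$ maps $E_L$ into $E_M$. So $E_M$ also contains a pair of distinct points, and $E_M=M\times M$. This is the statement for panels.

By coordinates, the statement then holds in the set of vertices opposite a given vertex. Any two vertices of the same type lie in such a set. \qed

\medskip
In particular panels have no isolated points. Lemma~\ref{lemma:mult}(ii) then gives the following \emph{contraction property}: if $C\subset L$ is closed and $\infty\notin C$, then projectivities $\mu_y$ with $y$ close to $0'$ map $C$ into any given neighbourhood of $0$, while fixing $0$.

We call a set \emph{tame} if it is a countable union of $\tau_2$-compact sets. This includes all subsets of powers of $V$ which are locally closed for $\tau_2$. Tame sets are stable under finite intersections, products, projections and images under terms.

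\begin{lemma}\label{lemma:zeroone}
A tame subset $X$ of a panel $L$ with non-empty interior is dense.
\end{lemma}
\proof
Finitely many $\Pi(L)$-translates of $X$ cover $L$. By Baire's theorem for $\tau_2$, the set $X$ has non-empty $\tau_2$-interior. Now apply Proposition~\ref{prop:approx}. \qed

\subsection{A Liouville theorem}

\begin{prop}\label{prop:liouville}
Let $D$ be a cofinite subset of a panel $L$. If $F:D\to L$ is non-constant and continuous for each of the two topologies, then $F(D)$ is dense.
\end{prop}
\proof
Suppose that the closure $C$ of $F(D)$ is not $L$. Fix a metric for $\tau_1$ and points $p,q\in D$ with $F(p)\neq F(q)$. Let $\varphi_0:D\to L$ be the inclusion, and let $A_0,B_0\subset D$ be disjoint $\tau_2$-compact sets with non-empty $\tau_2$-interior.

We construct elements $g_k\in\Pi(L)$ with $g_k(C)\subset D$, and sets $A_k,B_k$ with the same properties as $A_0,B_0$, such that $\varphi_k=\varphi_{k-1}\circ g_k\circ F$ satisfies
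\[
\operatorname{diam}\varphi_k(D)<1/k,\qquad g_kF(A_k)\subset A_{k-1},\qquad g_kF(B_k)\subset B_{k-1}.
\]

Choose a non-empty open set $U\subset D$ with $\operatorname{diam}\varphi_{k-1}(U)<1/k$. By contraction, some $g\in\Pi(L)$ maps $C$ into $U$. By two-transitivity, some $h\in\Pi(L)$ maps $F(p)$ and $F(q)$ into the $\tau_2$-interiors of $A_{k-1}$ and $B_{k-1}$ respectively. After inserting trivial detours we may represent $g$ and $h$ by chains of the same length. Corresponding vertices of these chains have the same type.

The condition on $g$ is $\tau_1$-open in the intermediate vertices of its chain, and the condition on $h$ is $\tau_2$-open. Applying Proposition~\ref{prop:approx} to each vertex gives one element $g_k$ satisfying both conditions. For $A_k$ and $B_k$ we take small $\tau_2$-compact neighbourhoods of $p$ and $q$.

The $\tau_2$-compact sets $\varphi_k(A_k)$ decrease, so they have a common point $a\in A_0$. Likewise the sets $\varphi_k(B_k)$ have a common point $b\in B_0$. Both points lie in every $\varphi_k(D)$, so $a=b$. This contradicts $A_0\cap B_0=\emptyset$. \qed

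\section{Proof of Main Result~\ref{thm:1}}

In this section $(\Delta,\tau_1)$ is connected and finite-dimensional. A \emph{continuum} is a compact connected set with more than one point.

We use \v{C}ech cohomology with coefficients in $\mathbb{F}_2$, see~\cite{Bre}. The cohomological dimension of a compact metrizable space is the largest $d$ such that $H^d_c(O)\neq0$ for some open subset $O$. It is at most the covering dimension.

\begin{prop}\label{prop:continua}
A tame subset of a panel $L$ which is not dense contains no continuum.
\end{prop}
\proof
Call a compact subset of $L$ \emph{thin} if it lies in a tame set which is not dense. By Lemma~\ref{lemma:zeroone}, thin sets have empty interior. Suppose that a thin continuum exists. Choose a thin set $Y$ of maximal cohomological dimension $d$, a tame set $X\supset Y$, and a point $\infty\notin\overline X$.

Let $O$ be open in $Y$ with $H_c^d(O)\ne0$, and put $B=Y\setminus O$. As $H_c^{d+1}$ vanishes on open subsets of $Y$, the Mayer--Vietoris sequence shows that $H^d_c(O)$ is generated by the images of the groups $H^d_c(O')$, with $O'$ ranging over any open cover of $O$. So there is a point $0\in O$ such that
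\begin{equation}\label{eq:support}
H_c^d(O')\to H^d_c(O)\text{ is non-zero for every open $O'\subset O$ containing }0.
\end{equation}
Let $\alpha$ be the addition of Lemma~\ref{lemma:add} for these points $0$ and $\infty$. Choose a compact neighbourhood $N$ of $0$ in $L\setminus\{\infty\}$ with $N\cap\alpha(B\times N)=\emptyset$.

\medskip
\emph{Claim. If a continuum $T$ contains $0$ and lies in a tame set $X'\subset N$, then $T\subset Y$.}

\medskip
Put $Z=\alpha(Y\times T)$ and $C=\alpha(B\times T)$. The set $Z$ lies in the tame set $\alpha(X\times X')$, which lies in the compact set $\alpha(\overline X\times N)$. The latter does not contain $\infty$. So $Z$ is thin, and its cohomological dimension is at most $d$.

Suppose that $t\in T\setminus Y$. Then $W=Z\setminus(Y\cup C)$ is an open neighbourhood of $t=\alpha_t(0)$ in $Z$. Since $T$ is connected, the K\"unneth formula shows that the maps $\alpha_s:(Y,B)\to(Z,C)$ with $s\in T$ all induce the same map in cohomology. Hence the composition
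\[
H^d_c(W)\longrightarrow H^d(Z,C)\stackrel{\alpha_s^*}{\longrightarrow}H^d(Y,B)=H_c^d(O)
\]
does not depend on $s$. For $s=0$ it vanishes, because $Y$ misses $W$. For $s=t$ it equals
\[
H_c^d(W)\longrightarrow H^d_c(W\cap\alpha_t(Y))\cong H^d_c(O')\longrightarrow H^d_c(O),
\]
where $O'=Y\cap\alpha_t^{-1}(W)$ is an open subset of $O$ containing $0$. The first arrow is onto, since $H_c^{d+1}(W\setminus\alpha_t(Y))=0$. The second is non-zero by~\eqref{eq:support}. This contradiction proves the claim.

By transitivity and contraction, we can move a thin continuum to a continuum $T\ni0$ lying in a tame set $X'$ whose closure is in the interior of $N$. Pick $a\in T\setminus\{0\}$. Lemma~\ref{lemma:add}, with $a$ and $0$ in the roles of $0$ and $\infty$, gives a continuous family $\beta_b\in\Pi(L)$ with $\beta_a=\id$, $\beta_b(0)=0$ and $\beta_b(a)=b$. For $b$ close to $a$ we have $\beta_b(X')\subset N$, so the claim yields $b\in\beta_b(T)\subset Y$. Thus the thin set $Y$ has an interior point, which is impossible. \qed

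\begin{cor}\label{cor:onto}
A non-constant, everywhere defined term from one panel to another is surjective, and its fibres are totally disconnected.
\end{cor}
\proof
The image is closed and tame, and it is a continuum. The fibres are proper closed tame subsets. Apply Proposition~\ref{prop:continua}. \qed

\medskip
Let $L$ and $L'$ be panels of adjacent vertices. By Corollary~\ref{cor:onto}, the fibres of $\chi:L'\to L$ are zero-dimensional. Hurewicz's theorem on maps which lower dimension (\cite[Thm.~VI.7]{HW}) gives $\dim L'\le\dim L$. Using $\chi'$ we get the reverse inequality. By Theorem~\ref{thm:knarr}, the parameters are $(m,m)$ with $m\in\{1,2,4,8\}$.

Suppose that $m=1$, so that $L$ and $L'$ are circles. Attach opposite signs to the two components of $L\setminus\{0,\infty\}$, and likewise for $L'\setminus\{0',\infty'\}$. The maps $\chi$ and $\chi'$ are surjective, so each of them takes different components to different components. Every $\mu_y$ with $y\neq0',\infty'$ does the same. Hence, up to fixed signs, $\chi'(x)$ has the sign of $x$, and $\mu(x,y)$ has the product of the signs of $x$ and $y$.

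The term $x\mapsto\mu(x,\chi'(x))$ is defined on all of $L$ and fixes $0$ and $\infty$. By the above it omits one component of $L\setminus\{0,\infty\}$, contradicting Corollary~\ref{cor:onto}. So $m\in\{2,4,8\}$, and Main Result~\ref{thm:1} follows.

\section{Proof of Main Result~\ref{thm:2}}

In this section $(\Delta,\tau_1)$ is smooth. By Main Result~\ref{thm:1}, all panels have the same dimension $m\geq2$. Our aim is to show that $\Delta$ is holomorphic.

\subsection{The panels are Riemann spheres}

We use the notation of Lemma~\ref{lemma:mult}. Let $G$ be the subgroup of $\Pi(L)$ fixing both $0$ and $\infty$.

\begin{lemma}\label{lemma:bounded}
For $h\in G$, the set
\[
X_h=\{y\in L'\setminus\{0',\infty'\}\mid \mu_y(x)=h(x)\text{ for some }x\neq0,\infty\}
\]
is tame and misses a neighbourhood of $0'$.
\end{lemma}
\proof
The set $X_h$ is the projection of a $\tau_2$-locally closed set, so it is tame. Fix a Riemannian distance $\delta$ on $L$. The diffeomorphism $h$ is $c$-bi-Lipschitz for some $c$.

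As $y\to0'$, Lemma~\ref{lemma:mult} shows that $\mu_y$ tends to the constant $0$ in the $C^1$-topology on compact subsets of $L\setminus\{\infty\}$. Likewise $\mu_y^{-1}$ tends to the constant $\infty$ in the $C^1$-topology on compact subsets of $L\setminus\{0\}$. So there are neighbourhoods $U_0$ of $0$ and $U_\infty$ of $\infty$ such that, for all $y$ close to $0'$,
\[
\delta(\mu_y(x),0)\le\tfrac1{2c}\,\delta(x,0)\ \text{ on }U_0,\qquad
\delta(\mu_y^{-1}h(x),\infty)\le\tfrac12\,\delta(x,\infty)\ \text{ on }U_\infty .
\]
Hence $\mu_y(x)=h(x)$ has no solutions in $U_0\cup U_\infty$ other than $0$ and $\infty$. Outside $U_0\cup U_\infty$ the map $\mu_y$ tends uniformly to $0$, while $h$ stays away from $0$. \qed

\begin{prop}\label{prop:sphere}
Every panel $L$ is diffeomorphic to the Riemann sphere, in such a way that $\Pi(L)$ becomes the group of M\"obius transformations.
\end{prop}
\proof
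The map $\chi$ is surjective by Corollary~\ref{cor:onto}, so $G$ is transitive on $L\setminus\{0,\infty\}$. By Sard's theorem there is a $y_1\neq0',\infty'$ such that $\chi(y_1)$ is a regular value of $\chi$.

Let $k\in G$ fix $1$, and put $h=\mu_{y_1}k$. Then $h(1)=\chi(y_1)$. The implicit function theorem gives a continuous function $y(x)$ on a ball around $1$ with $y(1)=y_1$ and $\mu(x,y(x))=h(x)$. Its values lie in $X_h$, so it is constant by Lemma~\ref{lemma:bounded} and Proposition~\ref{prop:continua}. Thus $k$ is the identity on an open set. The fixed set of $k$ is $\tau_2$-closed, so $k=\id$ by Proposition~\ref{prop:approx}. We conclude that $\Pi(L)$ is sharply three-transitive.

Give $\Pi(L)$ the topology of uniform convergence. A triple close to $(0,1,\infty)$ can be moved to a triple $(0,b,\infty)$, with $b$ close to $1$, by two additions close to the identity. Write $b=\chi(y)$. By compactness $y$ is close to $\chi^{-1}(1)$, where $\mu_y=\id$. So $\mu_y$ is close to the identity as well. It follows that evaluation at $(0,1,\infty)$ is a homeomorphism from $\Pi(L)$ onto the space of triples of distinct points. In particular $\Pi(L)$ is locally compact and $\sigma$-compact.

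By a theorem of J. Tits (see~\cite[Thm.~3.3 and Cor.~3.4]{Kra03}), such a group acting sharply three-transitively on a compact connected manifold is $\mathrm{PGL}_2(\mathbb{R})$ on the circle or $\mathrm{PSL}_2(\C)$ on the sphere. As $m\geq2$, we are in the second case. A continuous action of a Lie group by diffeomorphisms is smooth (\cite[Chapter V]{MZ}), so the identification of $L$ with the sphere is a diffeomorphism. \qed

\medskip
Each panel now has a complex structure, determined up to conjugation. We call a map \emph{tame} if its graph is tame. Compositions of tame maps are tame, and so are terms, in particular M\"obius transformations.

Identify $L$ with $\C\cup\{\infty\}$ so that $0$, $1$ and $\infty$ have their usual meaning. Then $\mu(x,y)=\chi(y)x$, so complex multiplication and division are tame. Complex addition is tame too, because $x+a=a(x/a+1)$ for $a\ne0$ and $x\mapsto x+1$ is a M\"obius transformation.

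\subsection{Smooth tame maps}

\begin{lemma}\label{lemma:fold}
Let $F$ be a smooth tame map from one panel to another. Then all regular values of $F$ have the same number of preimages, and the Jacobian of $F$ does not take both signs.
\end{lemma}
\proof
The number of preimages is locally constant on the open set of regular values. The set of values with at least $k$ preimages is tame, so by Lemma~\ref{lemma:zeroone} it is dense once it has an interior point. Hence the number of preimages of a regular value is a constant $N$.

Suppose that the Jacobian takes both signs. The numbers of positive and of negative preimages of a regular value are determined by $N$ and the degree of $F$. By Sard's theorem both numbers are non-zero. After a M\"obius transformation we may assume that $0$ and $\infty$ are regular values. Let $p$ and $q$ be zeros of $F$ of opposite signs, and put $S=F^{-1}(\{0,\infty\})$. Choose a M\"obius transformation $\gamma$ of the source with $\gamma(p)=q$ and $\gamma(s)\notin S$ for all $s\in S\setminus\{p\}$.

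The product $H=F\cdot(F\circ\gamma)$ is a smooth tame map. It has $2N$ poles, all regular. Its zeros are $p$ and $2N-2$ regular points. In a local coordinate centred at $p$ we have
\[
H(z)=A(z)B(z)+O(|z|^3),
\]
where $A$ and $B$ are real-linear automorphisms of $\C$ whose determinants have opposite signs.

When $z$ makes a half turn around the origin, one of $\arg A(z)$ and $\arg B(z)$ increases monotonically by $\pi$ and the other decreases monotonically by $\pi$. Their sum is therefore periodic and ranges over a compact interval of length less than $\pi$. So on a small punctured disc around $p$ the map $H$ omits an open sector. A sufficiently small value in this sector is regular and has exactly $2N-2$ preimages. But $\infty$ is a regular value with $2N$ preimages, contradicting the first statement for $H$. \qed

\begin{prop}\label{prop:holo}
The complex structures on the panels can be chosen in such a way that every smooth tame map between panels is holomorphic.
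\end{prop}
\proof
Let $F$ be non-constant, smooth and tame. It is surjective by Proposition~\ref{prop:continua}. By Lemma~\ref{lemma:fold} we can choose the complex structure on its target so that its Jacobian is non-negative.

Suppose that $F$ fails the Cauchy--Riemann equation at some point. Using M\"obius transformations we arrange that this point is $0$, that $F(0)=0$, and that $\infty$ is a regular value. Then $dF_0(z)=az+b\bar z$ with $b\neq0$. Let $\gamma(z)=iz/(1+cz)$, with $c$ chosen so that $F$ and $F\circ\gamma$ have no common pole. The map
\[
F+i\,(F\circ\gamma)
\]
is smooth and tame, and has positive Jacobian at its poles. Its differential at $0$ is $z\mapsto2b\bar z$, which has negative Jacobian. This contradicts Lemma~\ref{lemma:fold}. So every smooth tame map between panels is holomorphic or antiholomorphic.

Between two given panels the two kinds cannot both occur among non-constant maps. Otherwise we could separate the poles of two such maps by a M\"obius transformation of the source, and their sum would be of neither kind.

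Now fix a panel $L$ with a complex structure. Every panel $M$ is the target of a non-constant, everywhere defined word on $L$. Choose the complex structure on $M$ which makes this word holomorphic. Then all smooth tame maps $L\to M$ are holomorphic. A smooth tame map $M\to M'$ becomes holomorphic after composition with a surjective holomorphic word $L\to M$, so it is holomorphic itself. \qed

\subsection{The complex structure}

\begin{lemma}\label{lemma:words}
Let $F$ be a word on a panel $L$ whose last step is $z\mapsto\pr_c(z)$. Then $F$ is a holomorphic map from its open domain to $\Delta_c$.
\end{lemma}
\proof
We may assume that the domain is non-empty. We perturb the constants of $F$ one after the other so that the word becomes defined on all of $L$.

Suppose that the first steps have been dealt with, and give a smooth map $\varphi:L\to V$. The next step, with constant $c'$, is defined everywhere unless $\dd(c',\varphi(x))\le n-3$ for some $x\in L$. In that case $c'$ is the end of a walk of length $n-3$ starting at $\varphi(x)$. The pairs consisting of $x$ and such a walk form an iterated bundle of $2$-spheres over $L$, of dimension $2(n-2)$. The vertices of a given type form a manifold of dimension $2(n-1)$. So the bad constants form a null set, which an arbitrarily small perturbation avoids.

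Fix a vertex $w$ opposite $c$, and compose the perturbed words with $\pr_w$. We obtain smooth tame maps $L\to\Delta_w$, which are holomorphic by Proposition~\ref{prop:holo}. As the perturbations tend to zero, these maps converge to $[c,w]\circ F$, locally uniformly on the domain of $F$. So this map is holomorphic. Since $[w,c]$ is holomorphic, so is $F$. \qed

\medskip
The coordinates of Section~\ref{section:def} give charts on $V$ with values in products of punctured Riemann spheres. Consider a component of a change of charts, or a component of $\pr$ expressed in charts. As a function of one variable, with the others fixed, it is a word as in Lemma~\ref{lemma:words}. Being continuous and separately holomorphic, it is holomorphic.

Hence $(\Delta,\tau_1)$ is a holomorphic polygon. Main Result~\ref{thm:2} now follows from Theorem~\ref{thm:hol}.

\section{Proof of Main Result~\ref{thm:3}}

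In both cases we construct a map which contradicts Proposition~\ref{prop:liouville}.

\subsection{Finite quotients}

Let $\rho:\Delta\to\bar\Delta$ be a surjective graph morphism onto a finite generalized $n$-gon. It need not be continuous. If $\dd(\rho u,\rho v)=n-1$, then $\dd(u,v)=n-1$, because $\rho$ does not increase distances and preserves their parity. Moreover
\begin{equation}\label{eq:rho}
\rho(\pr_u(v))=\pr_{\rho u}(\rho v).
\end{equation}
Every neighbour of $\rho u$ has the form $\pr_{\rho u}(\rho v)$ for some $v$. So $\rho$ maps $\Delta_u$ onto $\bar\Delta_{\rho u}$.

Apply Lemmas~\ref{lemma:add} and~\ref{lemma:mult} to a panel $\bar L=\bar\Delta_{\rho u}$ of $\bar\Delta$, and consider the term
\[
\bar F(x)=\mu\bigl(x,\chi'(\alpha_1(x))\bigr).
\]
The second argument of $\mu$ equals $\infty'$ exactly when $x=\infty$. So $\bar F$ is defined on all of $\bar L$. It fixes $\infty$, and it maps the two distinct points $0$ and $\alpha_1^{-1}(0)$ to $0$. As $\bar L$ is finite, $\bar F$ is not surjective.

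Replace each constant in $\bar F$ by a preimage under $\rho$, choosing $u$ as the preimage of $\rho u$. By~\eqref{eq:rho} we obtain an everywhere defined term $F:\Delta_u\to\Delta_u$ with $\rho F=\bar F\rho$. It is non-constant, and its image is a proper compact subset of $\Delta_u$. This contradicts Proposition~\ref{prop:liouville}.

\subsection{Projectivities without fixed points}

Let $n=3$, and let $h$ be a projectivity of a point row $L$ onto itself without fixed points. For $x,z\in L\setminus\{0,\infty\}$ the equation $\mu(x,y)=z$ has a unique solution $y$, which is given by a term. Indeed, in the notation of the proof of Lemma~\ref{lemma:mult}, $y$ is the intersection of the line $v_4$ with the line joining $x$ to $[v_0,v_3,e](z)$.

On the cofinite set $D=L\setminus\{0,\infty,h^{-1}(0),h^{-1}(\infty)\}$ define $F(x)\in L'$ by $\mu(x,F(x))=h(x)$. This map is continuous for both topologies. It is not constant, for otherwise $h$ would equal some $\mu_y$ and would fix $0$.

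For $y$ close to $1'$ the map $\mu_y$ is uniformly close to the identity, so it agrees with $h$ nowhere. Hence $F(D)$ is not dense. Since $n$ is odd there is a projectivity $L'\to L$, and composing $F$ with it contradicts Proposition~\ref{prop:liouville}. This proves Main Result~\ref{thm:3}.

\end{document}
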